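# Optimal Merging of Traveling Salesman Tours by Collective Partial Transcription

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iterative partial transcription merges two tours of a traveling salesman problem by exchanging single subchains. Its successors, the partition crossovers, exchange larger parts, provided these are independent of each other. We remove the independence requirement. Suppose that any number of tours decompose into blocks of at most three subchains each. Then the shortest tour that can be assembled from the blocks is found in randomized polynomial time for polynomially bounded integer distances, whatever the interaction of the blocks and whatever the treewidth. The reason is that, in characteristic two, the squared partition function of these tours is given by a single determinant. The number three is best possible: with four subchains per block, deciding whether two tours admit any improvement is NP-complete. Larger blocks are handled exactly, at a cost exponential only in the number of such blocks in one highly connected part. We also construct local minima for which partition crossovers gain nothing, while the new procedure gains a constant fraction of the length.

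## I. Introduction

Heuristics for hard combinatorial optimization problems usually produce many local minima. Each of them is good in some places and poor in others, so it pays to assemble a better solution from their parts. For the traveling salesman problem (TSP) with $N$ cities, the obstacle is connectivity: parts taken from different tours tend to close into subtours.

*Iterative partial transcription* (IPT), due to Möbius, Freisleben, Merz, and Schreiber [1], avoids this obstacle. It looks for a subchain in each of two parent tours such that both cover the same cities and have the same ends, and it keeps the shorter one. IPT later became part of Helsgaun's Lin–Kernighan code [2].

*Partition crossovers* [3] follow the same principle. GPX2 [4] also accepts components made of several subchains if both parents connect the ends in the same way, and GPX3 [5] recognizes further components. These operators run in linear time. They return the best of $2^j$ tours formed from $j$ components that can be exchanged independently.

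Many differences between good tours are not independent. In the experiments of Heins, Whitley, and Kerschke [6], the most frequent elementary difference has four ends and, applied alone, splits the tour in two. The *edge assembly crossover* [7] combines such differences heuristically and repairs the result.

Exact methods have been studied as well. *Optimal recombination* asks for the shortest tour that keeps the common edges of the parents and uses only parental edges. It is strongly NP-hard [8]. *Tour merging* [9] and its algebraic refinements [10,11] have running times exponential in the treewidth, or a similar width, of the union of the parents. The recently reported general TSP algorithms are subexponential but far from polynomial [12].

Here we introduce *collective partial transcription* (CPT). It works with blocks that consist of $p$ subchains in every parent, so that IPT is the case $p=1$. We prove three things.

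- (i) For $p\le3$, all blocks can be optimized jointly and exactly in randomized time polynomial in $N$ and in the integer distances. No condition on independence, on treewidth, or on the number of parents is needed.
- (ii) CPT can always be run so that it is at least as good as IPT or a given partition crossover. On some inputs it is better by a constant fraction of the tour length.
- (iii) For $p=4$, even detecting an improvement is NP-complete.

The closest earlier results are the following. The case $p=2$ is essentially subtour patching, which spanning-tree and greedy methods solve [13]. Choosing among blocks amounts to finding an Euler circuit with transition costs in a graph with degrees $2p$. That problem is known to be hard for degree eight [14,15]; we know of no earlier algorithm for the general case of degree six. The nearest tractable problems are linear matroid parity [16] and linear delta-matroid parity [17,18]. Our use of random polynomial determinants follows that literature, in particular Koana and Wahlström [18]. The new step is that an arbitrary weighted family of connections among six ends can be encoded in one symmetric $2\times2$ matrix.

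Section II states the algorithmic results and derives the determinant formula. Section III turns the formula into algorithms. Section IV proves the comparison with earlier procedures and the hardness result, and Section V concludes.

## II. Collective partial transcription

### A. General formulation

Let some parent tours be given, with integer distances. A *frame* is a partition of the edges occurring in the parents into two or more nonempty *blocks*, subject to one condition: for every block $b$ and city $v$, all parents have the same number $d_b(v)$ of edges of $b$ at $v$.

The city $v$ is a *terminal* of $b$ if $d_b(v)=1$, and it is *interior* to $b$ if $d_b(v)=2$. Each terminal belongs to exactly two blocks. If $b$ has $2p_b$ terminals, every parent meets it in $p_b$ disjoint subchains. We call $p_b$ the *order* of $b$.

Frames always exist and are easy to find.

- (a) In the *canonical frame*, every edge common to all parents is a block. The other blocks are the connected components of the remaining edges.
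- (b) For two parents $A$ and $B$, these components can be split further into *AB-cycles*, which are closed trails alternating between $A\setminus B$ and $B\setminus A$. An AB-cycle with $j$ edges of each parent has order at most $j$.

An *option* for $b$ is a system of $p_b$ disjoint paths whose ends are the terminals of $b$ and whose inner cities are the interior cities of $b$. Each block comes with a nonempty *menu* of options. Usually these are the ones supplied by the parents, but any others may be added.

A *choice* takes one option from each menu. It gives every city degree two, and we call it an *offspring* if it is a single tour. An option $o$ matters only through two pieces of data: the *pairing* $P_o$ in which it connects the terminals, and the excess $w_o$ of its length over the shortest option in its menu. Let $W\ge1$ be an upper bound on all $w_o$.

In the following statements, the error probability is at most any prescribed $\epsilon$. The notation $\tilde O$ hides polylogarithmic factors, including those in $1/\epsilon$. The time to read the input and sort the menus is to be added.

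**Theorem 1.** *Suppose that all blocks have order at most three, and that $m$ of them have order two or three. A randomized algorithm finds a shortest offspring, or reports that there is none, in time $\tilde O(m^4W)$.*

For general frames, define the *block graph*. Its vertices are the blocks, and each terminal is an edge between its two blocks. A *core* is a maximal set of blocks no two of which can be separated by deleting at most six edges of this graph. Let $\nu_b$ be the number of different pairings in the menu of $b$, and put

$$
\Lambda=\max_{\text{cores }C}\ \prod_{b\in C,\ p_b\ge4}\nu_b . \tag{1}
$$

**Theorem 2.** *For an arbitrary frame, the same task can be solved in randomized time $\tilde O(\Lambda W)\,N^{O(1)}$.*

Blocks of order at most three do not contribute to $\Lambda$. Neither do blocks of any order whose options all have the same pairing. For two parents and their own options, every other block contributes a factor of two, and only to its own core.

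Both theorems also hold for asymmetric distances. One counts incoming and outgoing edges separately in the definitions of frames and options, and the proofs are unchanged.

### B. Realization by a determinant

All arithmetic in this subsection takes place in a field of characteristic two. We use only that each terminal lies in two blocks and that each option has a pairing.

Given a pairing $P_b$ for every block, let $\chi((P_b)_b)$ be 1 if together they form a single loop, and 0 otherwise. Assign a field element $y_o$ to every option. Our aim is to compute the partition function of the offspring,

$$
Z=\sum_{\text{choices }(o_b)}\chi\big((P_{o_b})_b\big)\prod_b y_{o_b}. \tag{2}
$$

We first replace the blocks by switches. Label the terminals of a block of order $p$ as

$$a_0;\quad a_1,a_1';\quad\dots;\quad a_{p-1},a_{p-1}';\quad a_p .$$

Draw a line from $a_0$ on the left to $a_p$ on the right, and interrupt it by $p-1$ switches. In position 0, switch $j$ connects the piece on its left to $a_j$ and the piece on its right to $a_j'$. In position 1, the roles of $a_j$ and $a_j'$ are interchanged. Each setting $s\in\{0,1\}^{p-1}$ produces a pairing $P(s)$.

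For two pairings of the same points, let $h(P,Q)$ be 1 if they form a single loop, and 0 otherwise. The first lemma is due to Cygan, Kratsch, and Nederlof [11]; we include a short proof.

**Lemma 1.** *For every pairing $P$ there are coefficients $c_P(s)\in\{0,1\}$ such that $h(P,Q)=\sum_s c_P(s)\,h(P(s),Q)$ modulo 2 for all $Q$.*

*Proof.* Two pairings of six points form a single loop exactly if they share no pair. Otherwise they share one or three pairs. So, on six points, $h(P,Q)=1+|P\cap Q|$ modulo 2. Consider

$$
\Pi_0=\{11',22',33'\},\qquad \Pi_1=\{12,1'3',32'\},\qquad \Pi_2=\{13,1'2',23'\}.
$$

Together they contain each of the nine pairs between $\{1,2',3'\}$ and $\{1',2,3\}$ once. Every $Q$ contains an odd number of these nine pairs. Hence

$$
h(\Pi_0,Q)=h(\Pi_1,Q)+h(\Pi_2,Q). \tag{3}
$$

We now use induction on $p$, the case $p=1$ being trivial. Draw $P$ as $p$ strings and identify $1,2,3$ with $a_0,a_1,a_1'$. Mark points $1',2',3'$ on the strings close to these ends, so that the three end pieces form $\Pi_0$.

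The rest of $P$, together with $Q$, either contains a loop or pairs up the six points. In both cases we may replace $\Pi_0$ by the sum of $\Pi_1$ and $\Pi_2$: in the first all terms vanish, and in the second Eq. (3) applies. A term in which the replacement closes a loop inside the block vanishes for all $Q$ and is dropped.

What remains is at most one pairing $\{a_0a_1\}\cup P'$ and at most one pairing $\{a_0a_1'\}\cup P''$. Expand $P'$ and $P''$ by induction, with $a_1'$ and $a_1$, respectively, as the leftmost terminal. These expansions stay valid after the extra pair is added, because $Q$ together with that pair either contains a loop or pairs up the other terminals. ∎

Fix the pairings of all blocks except one. They either contain a loop or induce a pairing $Q$ of the terminals of that block. We may therefore apply Lemma 1 to one block after another, which gives

$$
Z=\sum_s\chi(s)\prod_b z_b(s_b),\qquad
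z_b(s_b)=\sum_{o\in\text{menu}(b)}c_{P_o}(s_b)\,y_o . \tag{4}
$$

Here $s=(s_b)_b$ runs over the settings of all $n=\sum_b(p_b-1)$ switches, and $\chi(s)$ indicates a single loop.

A setting $s^*$ with $\chi(s^*)=1$ is easily found. Start anywhere and, as long as two different loops pass through some switch, flip it; this joins them. If several loops remain at the end, the network is disconnected and $Z=0$. From now on we assume that $s^*$ exists.

The next lemma is the circuit-nullity formula of Cohn and Lempel, in its undirected form [19]. We write $K[S]$ for a principal submatrix; the empty one has determinant 1.

**Lemma 2.** *One can construct a symmetric binary $n\times n$ matrix $K$ such that $\chi(s)=\det K[S]$, where $S=\{i:s_i\ne s_i^*\}$.*

*Proof.* Traverse the loop of $s^*$ from a base point. It passes every switch twice. For $i\ne j$, put $K_{ij}=1$ exactly if the passages through $i$ and $j$ alternate. Put $K_{ii}=1$ exactly if flipping $i$ connects its two incoming legs to each other.

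Color the segments between successive passages with 0 and 1. If $s$ has $\lambda$ loops, exactly $2^\lambda$ colorings are constant on each of them. We count these colorings in a second way.

Let $\alpha,\alpha'$ be the colors before and after the first passage through $i$, and $\beta,\beta'$ those at the second. For $i\notin S$, the conditions are $\alpha=\alpha'$ and $\beta=\beta'$. For $i\in S$, they are equivalent to

$$
\alpha+\alpha'=\beta+\beta'=:\xi_i,\qquad \alpha'+\beta=K_{ii}\,\xi_i .
$$

Now $\alpha'+\beta$ is the sum of the color jumps between the two passages, which equals $\sum_{j\in S\setminus\{i\}}K_{ij}\xi_j$. So the conditions say that $K[S]\xi=0$.

Conversely, any such $\xi$ and any color at the base point define a valid coloring. It closes up around the loop because every jump occurs twice. Thus $\lambda=1+\dim\ker K[S]$. ∎

It remains to carry out the sum in Eq. (4). Consider $n\times2n$ matrices $G$ with columns labeled $(i,0)$ and $(i,1)$, and let $G(s)$ be the minor on the columns $(i,s_i)$. Call $G$ *admissible* if, for some setting $\sigma$, the columns $(i,\sigma_i)$ form the identity matrix and the columns $(i,1-\sigma_i)$ form a symmetric matrix $D$. In that case

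$$G(s)=\det D[\{i:s_i\ne\sigma_i\}].$$

By Lemma 2, taking $\sigma=s^*$ and $D=K$ gives an admissible matrix $H$ with $H(s)=\chi(s)$.

**Lemma 3.** *For admissible $G$ and $H$, we have $\det(GH^{\mathsf T})=\sum_sG(s)H(s)$.*

*Proof.* By the Cauchy–Binet formula, the left side is the sum, over all sets $X$ of $n$ columns, of the products of the two minors on $X$. The map

$$X\mapsto X^\dagger=\{(i,e):(i,1-e)\notin X\}$$

is an involution on these sets. Its fixed points are exactly the sets $\{(i,s_i)\}_i$.

The minor of $G$ on $X$ is the minor of $D$ with rows $\{i:(i,\sigma_i)\notin X\}$ and columns $\{i:(i,1-\sigma_i)\in X\}$. Passing to $X^\dagger$ interchanges these two sets. Since $D$ is symmetric, the minor is unchanged. The same holds for $H$, so all terms other than the fixed points cancel in pairs. ∎

The following lemma is the only point of the derivation that needs order at most three.

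**Lemma 4.** *Let $z$ be any function of the settings of one or two switches, and let $z(\sigma)\ne0$. Then there is an admissible matrix $G$ with $G(s)=z(s)^2/z(\sigma)^2$ for all $s$.*

*Proof.* Let $g_1$, $g_2$, and $g_{12}$ be the values of $z(s)/z(\sigma)$ when $s$ differs from $\sigma$ in the first switch, in the second, and in both. For one switch take $D=(g_1^2)$. For two switches take

$$
D=\begin{pmatrix}g_1^2&g_1g_2+g_{12}\\ g_1g_2+g_{12}&g_2^2\end{pmatrix}. \tag{5}
$$

In characteristic two, $\det D=g_1^2g_2^2+(g_1g_2+g_{12})^2=g_{12}^2$. ∎

Lemma 4 has a physical analogue: every even pure state of six Majorana fermions is Gaussian, whereas this fails for eight [20]. The proofs do not use the analogy.

If some $z_b$ vanishes identically, then $Z=0$. Otherwise pick $\sigma_b$ with $z_b(\sigma_b)\ne0$ for each block. Let $G$ be the direct sum of the matrices from Lemma 4 over the blocks of order two or three. It is admissible. Squaring is additive in characteristic two, so Eq. (4) and Lemma 3 give

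$$
\boxed{\,Z^2=\det(GH^{\mathsf T})\prod_b z_b(\sigma_b)^2\,} \tag{6}
$$

for arbitrary menus, provided all orders are at most three.

## III. Main algorithm

### A. Blocks of order at most three

Let $\mathbb F$ be a finite field of characteristic two, and let $t$ be an indeterminate. CPT consists of three steps.

1. *Reduction.* In each menu keep one shortest option per pairing, hence at most 15 options. Blocks of order one become plain lines with $y_o=1$. Compute the coefficients $c_P(s)$ and the matrix $H$. If $s^*$ does not exist, there is no offspring.
2. *Evaluation.* For every remaining option of the other blocks, draw $x_o\in\mathbb F$ uniformly and independently, and put $y_o=x_ot^{w_o}$. From Eq. (6), find the lowest exponent $w^*$ of $t$ in $Z$. If $Z=0$, report that there is no offspring.
3. *Extraction.* Treat the blocks in turn. To test an option, add 1 to the excess lengths of all other options of its block, and repeat step 2 with fresh random numbers. If the lowest exponent is still $w^*$, select the option, keep the change, and go to the next block. Otherwise undo the change and test the next option.

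*Proof of Theorem 1.* We may assume $m\ge1$. First regard the $x_o$ as indeterminates. Different offspring give different monomials in Eq. (2), so nothing cancels. The lowest exponent of $t$ is therefore the least total excess of an offspring. Its coefficient is a nonzero polynomial of degree $m$ in the $x_o$. By the Schwartz–Zippel lemma [21], it vanishes at a random point with probability at most $m/|\mathbb F|$.

Apply Eq. (6) over $\mathbb F(t)$, and multiply each row of $GH^{\mathsf T}$ belonging to block $b$ by $z_b(\sigma_b)^2$. By Eq. (5), the result is a polynomial matrix $M$ of size $n\le2m$. Its entries have degree at most $2W+2$, including the changes made in step 3. Moreover,

$$
\det M=Z^2\prod_{b:\,p_b=3}z_b(\sigma_b)^2 .
$$

So the lowest exponent of $Z$ can be read off from those of $\det M$ and of the $z_b(\sigma_b)$.

We test whether $\det M=0$ by substituting a random value for $t$. This errs with probability at most $2m(2W+2)/|\mathbb F|$. The determinant of a nonsingular $n\times n$ polynomial matrix of degree $d$ can be computed with $\tilde O(n^3d)$ field operations [22]. Thus one evaluation costs $\tilde O(m^3W)$ and errs with probability at most $9mW/|\mathbb F|$.

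If no evaluation errs, a test in step 3 succeeds exactly if some shortest offspring contains the tested option and all options selected before. Hence every block receives an option, and the final choice is a shortest offspring. There are at most $16m$ evaluations, so it suffices to take $|\mathbb F|\ge144\,m^2W/\epsilon$. ∎

For very large or nonintegral distances, round the $w_o$ down to multiples of $\delta W/m$. The result is then within $\delta W$ of the optimum, and the time is polynomial in $m$ and $1/\delta$.

The proof never refers to the parents. It therefore applies to any Eulerian graph of maximum degree six, with the vertices as blocks and the edges as terminals, after loops have been subdivided. So **a cheapest Euler circuit with polynomially bounded integer turning costs and arbitrary forbidden transitions can be found in randomized polynomial time up to degree six**. This complements the hardness at degree eight [14,15].

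### B. Arbitrary frames

*Proof of Theorem 2.* Compute a Gomory–Hu tree of the block graph [23]. This is a weighted tree on the blocks with two properties:

- the least weight on the path between two blocks is the size of a minimum cut between them;
- the two sides of each tree edge are joined by exactly as many terminals as its weight.

Deleting the tree edges of weight at most six therefore leaves the cores as components. Contracting the cores gives a tree, which we root.

For a core $C$ other than the root, let $U_C$ consist of the blocks of $C$ and of all cores below it. The block graph is connected and has even degrees, so $U_C$ shares two, four, or six terminals with the rest. For each pairing $Q$ of these terminals, we tabulate a shortest choice within $U_C$ that forms a single loop with $Q$, if there is one.

Each tabulated choice contains no loop and pairs up the boundary terminals. Thus $U_C$, with the table as its menu, is a block of order at most three. Its excess lengths are at most $NW$, since there are at most $N$ blocks.

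Nothing is lost by using this menu. Whenever a choice in $U_C$ is part of a single loop, the remainder of that loop induces some pairing $Q$. The table entry for $Q$ can be substituted without breaking the loop or lengthening it. In particular, an empty table means that there is no offspring.

We compute the tables from the leaves upward. For given $C$ and $Q$, take the blocks of $C$, the composite blocks of its children, and the pairs of $Q$ as blocks of order one. Enumerate the at most $\Lambda$ combinations of pairings for the blocks of $C$ with $p_b\ge4$, using a shortest option for each pairing. A block with a fixed pairing splits into blocks of order one. Hence each combination is solved by the algorithm of Theorem 1, and we keep the best result. The root is treated in the same way, without $Q$.

There are at most $15N\Lambda$ calls. We allow each an error probability of $\epsilon/(15N\Lambda)$. ∎

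Theorem 2 covers full optimal recombination. Take the canonical frame, and let each menu contain all options that can be formed from the edges of its block. The offspring are then exactly the tours that keep all common edges and use only parental edges.

To list such a menu, fix a spanning tree of the block and try every subset of the edges outside the tree. The degrees $d_b(v)$ then determine the tree edges, starting from the leaves. If at most $\mu$ edges lie outside the tree in each block, optimal recombination takes time $\tilde O(2^\mu+\Lambda W)\,N^{O(1)}$. For two parents, one can take $\mu$ to be one plus the largest number of cities in a block that have no common edge.

## IV. Performance guarantees and limits

### A. Comparison with earlier merging procedures

Let $T$ be the output of IPT or of a partition crossover, so that $A\cap B\subseteq T\subseteq A\cup B$. At every city, the symmetric difference of $A$ and $T$ contains equally many edges of $A$ and of $B$. The same holds for the symmetric difference of $T$ and $B$. Both therefore split into AB-cycles. Together with the common edges, these cycles form a frame in which $T$ is an offspring.

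Restrict every block of order at least four to the option used by $T$. Then $\Lambda=1$, and CPT finds the best tour obtainable from $T$ by exchanging any set of the other cycles. So CPT can be run on every input in time polynomial in $N$ and $W$. We check its output and keep $T$ unless the output is a shorter tour, so the result is never worse than $T$.

The advantage can be strict. Call a pair of tours a *decomposition* of $A,B$ if both contain $A\cap B$ and they divide the other edges of $A\cup B$ between them. The pair $A,B$ itself is the trivial decomposition. A first IPT step needs a nontrivial one; see Eq. (1) of Ref. [1]. So does any partition into two or more independently exchangeable components on which the parents differ.

**Theorem 3.** *For every $k\ge2$ and infinitely many $N$, there is a metric instance with integer distances between $2k$ and $4k$, and two tours $A,B$ of equal length, with the following properties.*

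- *(i) Neither tour can be shortened by exchanging at most $k$ edges.*
- *(ii) There is no nontrivial decomposition. Hence IPT and partition crossovers gain nothing.*
- *(iii) The graph $A\cup B$ has treewidth $\Omega(N)$.*
- *(iv) All blocks of the canonical frame have order at most three, and CPT shortens the tours by $N/12$. Every improving offspring differs from each parent in more than $N/18$ AB-cycles.*

*Proof.* Take $\ell\ge k$ large, $m=6\ell$, and $N=6m$. For $i=1,\dots,m$, block $i$ is a hexagon with

$$
A\text{-edges } l_if_i,\ l_i'f_i',\ r_ir_i',\qquad
B\text{-edges } f_ir_i,\ f_i'r_i',\ l_il_i' .
$$

Write $f_0=l_1$, $f_0'=l_1'$, $f_{m+1}=r_m$, and $f_{m+1}'=r_m'$. Let $\pi$ be a cyclic permutation of $\{0,\dots,m+1\}$. The common edges are $r_il_{i+1}$ and $r_i'l_{i+1}'$ for $1\le i<m$, and $f_i'f_{\pi(i)}$ for $0\le i\le m+1$.

Every city has one common edge. So a tour between $A\cap B$ and $A\cup B$ uses either the $A$-edges or the $B$-edges of each hexagon. If block $i$ uses $A$ and block $i+1$ uses $B$, the subtour $r_ir_i'l_{i+1}'l_{i+1}$ appears. The only candidates are therefore $T_0,\dots,T_m$, where $T_j$ uses $B$ in exactly the first $j$ blocks.

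Each $T_j$ is a tour. To see this, omit the edges $f_i'f_{\pi(i)}$. What is left consists of paths from $f_i$ to $f_i'$ for $i\ne j,j+1$, from $f_j$ to $f_{j+1}$, and from $f_j'$ to $f_{j+1}'$. Thus $T_j$ is a subdivision of the cycle obtained from $\cdots f_if_i'f_{\pi(i)}f_{\pi(i)}'\cdots$ by reversing one subchain. In particular, $A=T_0$ and $B=T_m$ are tours. For $0<j<m$, the choice complementary to $T_j$ is not a candidate. This proves (ii).

Give the common edges length $2k$ and all nonparental edges length $4k$. In block $i$, give length $3k+1$ to the $B$-edges if $i\le\ell$ or $3\ell<i\le5\ell$, and to the $A$-edges otherwise. The remaining edges have length $3k$. No distance exceeds twice another, so the instance is metric.

Let $L$ denote tour length. Then $L(T_j)-L(A)$ is linear between the following values.

| $j$ | $0$ | $\ell$ | $3\ell$ | $5\ell$ | $6\ell$ |
|---|---|---|---|---|---|
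| $L(T_j)-L(A)$ | $0$ | $3\ell$ | $-3\ell$ | $3\ell$ | $0$ |

It is negative exactly for $2\ell<j<4\ell$. Since $N=36\ell$, this proves (iv).

Now exchange $e\le k$ edges of a parent. Every added edge has length at least $3k$, and every removed edge has length at most $3k+1$. If a common edge is removed or a nonparental edge is added, the length changes by at least $k-e\ge0$. Otherwise the result is some $T_j$ within $k/3$ blocks of that parent, which is not shorter. This proves (i).

Finally, almost all cubic graphs are Hamiltonian and have edge expansion bounded away from zero [24]. Their balanced separators, and hence their treewidth, have linear size. Take such a graph and number its vertices $1,\dots,m$ along a Hamiltonian cycle. The chords form a perfect matching, so we can choose $\pi$ with the two ends of each chord consecutive. After contracting the hexagons, $A\cup B$ contains this cubic graph except for at most one edge. This proves (iii). ∎

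For fixed $k$, the gain in (iv) is a constant fraction of the tour length. By (iii), the width-based bounds of Refs. [9–11] are exponential on these inputs, while CPT is polynomial.

### B. Blocks of order four

Refs. [14,15] already show that Euler circuits with restricted or priced transitions are hard at degree eight. For merging, hardness has to persist when two tours are given and supply all options.

**Theorem 4.** *Given two tours $A,B$, it is NP-complete to decide whether some tour $T$ with $A\cap B\subseteq T\subseteq A\cup B$ is shorter than both. This holds even if the distances are integers from 6 to 12 and the canonical frame consists of common edges and vertex-disjoint simple AB-cycles of order at most four.*

*Proof.* Membership in NP is clear. We reduce from exact cover by triples, which is NP-complete [25]: given a family of triples in $\{1,\dots,3q\}$, decide whether $q$ of them cover all elements. We may assume that the family has more than $q$ triples.

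Start with $6q+1$ disjoint directed cycles $R_0,\dots,R_{3q}$ and $E_1,\dots,E_{3q}$, called *rings*, and put $R_{3q+1}=R_0$. The directions serve only to describe the construction. Each block uses its own ring edges, called *slots*. The rings are long enough that no two slots share a city.

A *junction* on slots $u_1v_1,\dots,u_jv_j$ replaces them by $u_1v_2,u_2v_3,\dots,u_jv_1$. Its *rank* is $j-1$. If the slots lie on $j$ different cycles, the junction merges these into one. We use three kinds of blocks.

1. *Chain blocks.* For $i=1,\dots,3q$, block $i$ has slots on $R_{i-1},R_i,E_i,R_{i+1}$, numbered 1 to 4. Option $A$ applies the junction on slots 1, 2, 3, and option $B$ the junction on slots 2, 4. Slots outside the applied junction remain intact. The two options form the alternating cycle $u_1v_2u_4v_4u_2v_3u_3v_1$.
2. *Triple blocks.* Each triple has slots on $R_0$ and on the rings $E_i$ of its three elements. Option $A$ leaves them intact, and option $B$ applies the junction on all four.
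3. *Helper blocks.* Apply option $B$ in all blocks defined so far. If more than one cycle results, pick non-slot ring edges on two different cycles. Subdivide each by two new cities, and use the two middle edges as the slots of a new block. Its option $A$ leaves them intact, and its option $B$ joins them. Repeat until one cycle remains.

All non-slot edges are common. Taking option $B$ everywhere gives a tour $B$ by construction. Taking option $A$ everywhere gives a tour $A$, because chain block $i$ attaches the new rings $R_i$ and $E_i$ to the cycle built so far. Each block above is a simple alternating cycle with four or eight edges. Hence the tours $T$ in the statement are exactly the offspring.

Give every parental edge length 6 and all other edges length 12. To one edge of each junction add twice its rank, with two exceptions: add 3 for a helper, and add 1 for option $B$ of the first chain block. All distances lie between 6 and 12. An offspring has length

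$$
6N+2\rho+\eta-\theta , \tag{7}
$$

where $\rho$ is the total rank of its junctions and $\eta$ is the number of its helper junctions. Here $\theta=1$ if the first chain block uses $B$, and $\theta=0$ otherwise.

In a tour, the junctions must connect all rings. Each junction lowers the number of connected groups of rings by at most its rank, so $\rho\ge6q$. The inequality is strict if two junctions have two rings in common.

The tour $A$ has length $6N+12q$. The tour $B$ is longer, since it has $\rho\ge6q+3$. By Eq. (7), an offspring is shorter than both exactly if $\rho=6q$, $\eta=0$, and $\theta=1$.

In such an offspring, chain block $i$ cannot use $B$ while block $i+1$ uses $A$, since both junctions would contain $R_i$ and $R_{i+1}$. As the first chain block uses $B$, all of them do. They contribute rank $3q$ and connect no $E_i$. So exactly $q$ triple junctions are used, and they must reach every $E_i$. They form an exact cover.

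Conversely, given an exact cover, use $B$ in all chain blocks and in the blocks of the cover, and $A$ elsewhere. The chain junctions merge all $R_i$ into one cycle, and each selected triple adds three new rings. The result is a tour with $\rho=6q$, $\eta=0$, and $\theta=1$. ∎

Thus Theorem 1 cannot be extended to order four unless NP has randomized polynomial-time algorithms. Under the same assumption, no such algorithm can guarantee even a positive fraction of the attainable gain at order four.

## V. Conclusions

IPT exchanges one subchain at a time, and partition crossovers exchange independent components. We have shown that blocks of up to three subchains can be optimized exactly and simultaneously, however they interact and however many parents supply them. Four subchains already make it NP-hard to find any gain. Larger blocks are expensive only when many of them, each with several pairings, lie in the same core.

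These are proved guarantees, and we report no numerical tests. CPT is randomized, its running time grows with the numerical range $W$, and one application costs considerably more than a linear-time partition crossover. It remains to determine (i) how large $\Lambda$ is for local minima of benchmark instances, (ii) whether the extra gain repays the extra time in multi-start local search or thermal cycling, and (iii) whether a fast combinatorial procedure can replace the determinant.
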